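\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}

\def\BB{\mathscr{B}}
\def\de{\mathrm d}
\def\e{\varepsilon}
\def\E{\mathcal{E}}
\def\G{\mathcal{G}}
\def\H{\mathcal{H}}
\def\R{\mathbb{R}}
\def\S{\mathcal{S}}
\def\T{\mathcal{T}}
\def\im{\mathop{\mathsf{Im}}\nolimits}
\def\re{\mathop{\mathsf{Re}}\nolimits}

\begin{document}

\title{A short proof of the resolvent estimate \\ in the method of the weakly conjugate operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Richard's uniform limiting absorption principle for
self-adjoint operators satisfying $[iH,A]-c_1H>0$, in the original
interpolation space. It rests on one identity for the resolvent of $A$, and
requires no deformation of $H$, no Gronwall lemma and no commutator expansion.
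\end{abstract}

\noindent
{\bf Mathematics Subject Classification (2020):} 47A10, 47B47, 35P05, 81Q10.

\noindent
{\bf Key words:} weakly conjugate operator, limiting absorption principle,
energy estimate, threshold.

\section{Introduction}

Resolvent bounds that remain valid at a threshold are usually out of reach of
a strict Mourre estimate. In \cite[Thm.~1]{R}, Richard obtained such a bound
for a self-adjoint operator $H$ from the inequality
\begin{equation}\label{posi}
S\ :=\ [iH,A]-c_1H\ >\ 0\ ,
\end{equation}
where $A$ is a second self-adjoint operator and $c_1\geq0$. The bound is
uniform on $[0,\infty)$, and on $\R$ if $c_1=0$. His theorem extends the
method of the weakly conjugate operator \cite{BKM,BM}, which is the case
$c_1=0$, and was motivated by computations of Fournais and Skibsted \cite{FS}.
The aim of this note is to prove it by a direct and elementary argument.

We first recall the two standard ways of turning a positive commutator into a
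resolvent bound. The first one is Mourre's method of differential inequalities
\cite{Mo,ABG}, which is followed in \cite{R}. One shows that the deformed
operator $H-z\mp i\e[iH,A]$ is invertible and establishes quadratic estimates
for its inverse. One then derives a nonlinear differential inequality in $\e$,
integrates it by a Gronwall lemma, and finally removes the deformation. The
second way goes back to Putnam and Kato \cite{P,K}: one commutes $H$ with a
bounded operator and takes the expectation in the vector $(H-z)^{-1}f$.

To our knowledge, only the first approach has been used for the abstract
theorem. The ideas of \cite{R} were adapted to non-self-adjoint operators in
\cite[App.~B]{BG}, see also \cite{Ma}, and differential inequalities remain
the tool for the sharpest results of the usual Mourre theory \cite{Kr}. The
second approach, with bounded functions of $A$, was developed by Gol\'enia and
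Jecko \cite{GJ} and by G\'erard \cite{G}. These two papers are the closest in
spirit to the present one. However, they start from a strict Mourre estimate,
rely on commutator expansions, and work with the weights $(1+A^2)^{-s/2}$ for
$s>1/2$. Richard's theorem concerns an endpoint space, built on a Hilbert space
in which $A$ is in general not self-adjoint.

Our proof is of the second kind. For $u=(H-z)^{-1}f$ we consider
\begin{equation*}
u_s:=(1-isA)^{-1}u\qquad\hbox{and}\qquad
N^2:=\sup_{0<s\leq\delta}\ s\,\langle u_s,Su_s\rangle\ .
\end{equation*}
The main observation is that $s\langle u_s,[iH,A]u_s\rangle$ equals the
expectation of $[iH,\arctan(sA)]$ in $u$, up to an explicit term of size
$\delta N^2$. For small $\delta$ this term is absorbed, and the theorem
follows. The choice of the multiplier has precedents. Cattaneo, Graf and
Hunziker \cite{CGH} used the arctangent, written in terms of resolvents of
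$A$, to study the regularity of eigenvectors, and Soffer \cite{So} used
$\tanh(A/R)$ to prove local decay. Taking a supremum over a scale of bounded
multipliers is a familiar way to obtain Besov bounds for differential
operators, see for example \cite{IS}. The idea of exploiting the term $c_1H$
through the real part of the resolvent equation is taken from \cite{FS,R}.

Section \ref{secabs} contains the setting and the statements, and Section
\ref{secapp} a brief application. The proof of the theorem is given in Section
\ref{secproof} and is independent of the application.

Let us end with two comments on the hypotheses. In \cite{R} the operator
$[iH,A]$ is also supposed to be bounded from below. This serves to remove the
deformation, and we do not need it. (It is also absent from the variant in
\cite{BG}, recalled in \cite[Thm.~3.1]{Ma}, where the estimate involves a
stronger norm of $f$.) Moreover, it was anticipated in \cite{R} that the
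condition on the second commutator could be relaxed. Here this condition is
used only once, and a Dini condition can take its place.

\section{The abstract setting}\label{secabs}

The setting is that of \cite{R}. Let $H$ be self-adjoint in a Hilbert space
$\H$, whose scalar product is antilinear in the first argument. We write
$\G^2$ for the domain of $H$, $\G^1$ for its form domain and $\G^{-1}$ for the
adjoint space of $\G^1$. For non-real $z$, the operator $H-z$ is an isomorphism
from $\G^1$ to $\G^{-1}$. Let $A$ be self-adjoint in $\H$ and suppose that
$W_t:=e^{itA}$ leaves $\G^2$ invariant for all $t\in\R$. Then $\{W_t\}$ induces
$C_0$-groups in $\G^2$, $\G^1$ and $\G^{-1}$ \cite[Sec.~6.3]{ABG}.

For $S\in\BB(\G^1,\G^{-1})$, the notation $S>0$ means that
$\langle v,Sv\rangle>0$ for every non-zero $v\in\G^1$. In that case $\S$
denotes the completion of $\G^1$ for the norm
$\|v\|_\S:=\langle v,Sv\rangle^{1/2}$, and $\S^*$ its adjoint space. One has
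$\G^1\hookrightarrow\S$ and $\S^*\hookrightarrow\G^{-1}$. The two dualities
agree on $\G^1\times\S^*$ and are both written $\langle\cdot,\cdot\rangle$. As
in \cite{R}, it is a standing assumption that $\{W_t\}$ extends to a
$C_0$-group in $\S$, and hence restricts to a $C_0$-group in $\S^*$.

If $\T$ is any of these spaces, the generator of the group in $\T$ is still
written $iA$, and its domain is $D(A,\T)$. The real interpolation space
$\E:=(D(A,\S^*),\S^*)_{1/2,1}$ consists of the $f\in\S^*$ for which the norm
\begin{equation}\label{normE}
\|f\|_\E:=\int_0^\infty\inf_{g\in D(A,\S^*)}
\Big\{\|g\|_{\S^*}+\|Ag\|_{\S^*}+\frac1s\,\|f-g\|_{\S^*}\Big\}\,
\frac{\de s}{\sqrt s}
\end{equation}
is finite. The part $s\leq1$ of the integral shows that
$\|f\|_{\S^*}\leq\|f\|_\E$.

\begin{Definition}
Let $\T_1$ and $\T_2$ be two of the spaces $\G^2,\G^1,\H,\G^{-1},\S,\S^*$. The
class $C^1(A;\T_1,\T_2)$ consists of the $T\in\BB(\T_1,\T_2)$ for which
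$t\mapsto W_{-t}TW_t$ is strongly differentiable. We write
$[iT,A]\in\BB(\T_1,\T_2)$ for the derivative at $t=0$.
\end{Definition}

If $H\in C^1(A;\G^2,\H)$, then $B:=[iH,A]$ is symmetric, and it extends by
duality and interpolation to a symmetric element of $\BB(\G^1,\G^{-1})$. This
gives a meaning to \eqref{posi}. The following statement is \cite[Thm.~1]{R},
without the assumption that $B$ is bounded from below.

\begin{Theorem}\label{main}
Let $H\in C^1(A;\G^2,\H)$, and let $c_1\geq0$ be such that $S:=B-c_1H>0$.
Suppose that $B$ extends to an element of $C^1(A;\S,\S^*)$. Then there is a
constant $c<\infty$ such that
\begin{equation}\label{LAP}
|\langle f,(H-\lambda\mp i\mu)^{-1}f\rangle|\ \leq\ c\,\|f\|_\E^2
\end{equation}
whenever $f\in\E$, $\mu>0$ and $\lambda\in\R$ satisfies $c_1\lambda\geq0$.
\end{Theorem}

The same proof gives the following extension, whose hypothesis is modelled on
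the class $C^{1+0}(A)$ of \cite{ABG}.

\begin{Proposition}\label{dini}
In Theorem \ref{main}, the condition $B\in C^1(A;\S,\S^*)$ can be replaced by
\begin{equation}\label{eqdini}
B\in\BB(\S,\S^*)\qquad\hbox{and}\qquad
\int_0^1\|W_{-t}BW_t-B\|_{\S\to\S^*}\,\frac{\de t}{t}\ <\ \infty\ .
\end{equation}
\end{Proposition}

\section{Application to Schr\"odinger operators}\label{secapp}

Let $\H=L^2(\R^n)$ and $H=-\Delta+V$, and let $[W_tv](x)=e^{nt/2}v(e^tx)$ be the
group of dilations. We set $\widetilde V(x):=x\cdot\nabla V(x)$.

\begin{Proposition}\label{appl}
Let $V\in C^1(\R^n)$ be bounded, with $V\leq0$. Suppose that
{\rm (i)} $|\widetilde V|\leq a|V|$ for some $a\in[0,2)$, and that
{\rm (ii)} $|\widetilde V(e^{-t}x)-\widetilde V(x)|\leq\eta(t)|V(x)|$ for all
$x\in\R^n$ and $t\in(0,1]$, where $\int_0^1\eta(t)\,\de t/t<\infty$.
Fix $c_1\in(a,2)$ and let $S:=-(2-c_1)\Delta-c_1V-\widetilde V$. Then
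\eqref{LAP} holds for all $\lambda\geq0$, $\mu>0$ and $f\in\E$.
\end{Proposition}

The potentials of \cite[Prop.~1]{R} are smooth and satisfy
$|x\cdot\nabla\widetilde V|\leq{\rm const}\,|V|$, which together with (i) gives
(ii) with $\eta(t)=O(t)$.

\begin{proof}
Here $\G^2$ and $\G^1$ are Sobolev spaces, which are invariant under dilations.
Since $W_{-t}HW_t=-e^{2t}\Delta+V(e^{-t}\,\cdot)$ and $\widetilde V$ is
bounded, dominated convergence gives $H\in C^1(A;\G^2,\H)$ and
$B=-2\Delta-\widetilde V$. By (i), the form of $S=B-c_1H$ is equivalent to
$\|\nabla v\|^2+\langle v,|V|v\rangle$. Hence $S>0$ and $B\in\BB(\S,\S^*)$.
Integrating (i) along rays gives $|V(e^{-t}x)|\leq e^{a|t|}|V(x)|$. Thus $W_t$
is bounded for the norm of $\S$, locally uniformly in $t$, and it extends by
density to a $C_0$-group in $\S$. Finally, by (ii), the operator
\begin{equation*}
W_{-t}BW_t-B\ =\ -2(e^{2t}-1)\Delta-\widetilde V(e^{-t}\,\cdot)+\widetilde V
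\end{equation*}
has norm $O(t+\eta(t))$ in $\BB(\S,\S^*)$, so Proposition \ref{dini} applies.
\end{proof}

\section{Proof of the main theorem}\label{secproof}

Part (a) below collects elementary properties of the resolvent of $A$. The
argument itself consists of parts (b) to (d).

\begin{proof}[Proof of Theorem \ref{main}]
(a) Choose $M\geq2$ and $\omega\geq1$ such that
$\|W_t\|\leq\frac M2e^{\omega|t|}$ in each of the six spaces, and set
$s_0:=1/(2\omega)$. For $0<|s|\leq s_0$ let
\begin{equation}\label{defJ}
J_s\ :=\ (1-isA)^{-1}\ =\ \int_0^\infty e^{-t}\,W_{st}\,\de t\ .
\end{equation}
The integral shows that $J_s$ acts consistently in all these spaces with norm
at most $M$, that $J_s^*=J_{-s}$, and that $J_s\to1$ strongly as $s\to0$. The
operator $AJ_s=(J_s-1)/(is)$ is bounded, and the resolvent identity gives
\begin{equation}\label{alg}
\tfrac{\de}{\de s}J_s=iAJ_s^2\ ,\qquad J_s+J_{-s}=2J_{-s}J_s\ ,\qquad
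J_s-J_{-s}=2isQ_s\ ,
\end{equation}
where the derivative is taken in norm and $Q_s:=J_{-s}AJ_s$. In $\H$ one has
$Q_s=A(1+s^2A^2)^{-1}$.

Let $T\in C^1(A;\T_1,\T_2)$ and $v\in D(A,\T_1)$. Differentiating
$W_tTv=(W_tTW_{-t})W_tv$ at $t=0$ shows that $Tv\in D(A,\T_2)$ and that
$[iT,A]v=i(TA-AT)v$. Thus $(1-isA)T-T(1-isA)=s[iT,A]$ on $D(A,\T_1)$, that is,
\begin{equation}\label{comm}
[T,J_s]\ =\ s\,J_s\,[iT,A]\,J_s\ .
\end{equation}
For $T=H$ this reads $[H,J_s]=sJ_sBJ_s$, first on $\G^2$ and then, by density,
in $\BB(\G^1,\G^{-1})$. For $T=B$ it gives $\|[B,J_s]\|_{\S\to\S^*}=O(s)$. We
can therefore fix $\delta\in(0,s_0]$ such that
\begin{equation}\label{delta}
c_1M\delta\,\|B\|_{\S\to\S^*}
+2\int_0^\delta\|[B,J_s]\|_{\S\to\S^*}\,\frac{\de s}{s}\ \leq\ \frac12\ .
\end{equation}

Finally, let $f\in\E$. For $g\in D(A,\S^*)$ and $s\in(0,\delta]$ one has
$\|AJ_{\pm s}f\|_{\S^*}\leq M\|Ag\|_{\S^*}+2Ms^{-1}\|f-g\|_{\S^*}$. By
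\eqref{normE} it follows that
\begin{equation}\label{interp}
\int_0^\delta\|AJ_{\pm s}f\|_{\S^*}\,\frac{\de s}{\sqrt s}\ \leq\ 2M\|f\|_\E\ .
\end{equation}

(b) Let $z=\lambda+i\mu$ with $c_1\lambda\geq0$ and $\mu\neq0$, which covers
both signs in \eqref{LAP}. Set
\begin{equation*}
u:=(H-z)^{-1}f\in\G^1\ ,\qquad u_s:=J_su\ ,\qquad
N:=\sup_{0<s\leq\delta}\sqrt s\,\|u_s\|_\S\ .
\end{equation*}
Note that $N\leq M\|u\|_\S<\infty$. By the first formula in \eqref{alg},
\begin{equation*}
\langle u,f\rangle\ =\ \langle u_\delta,f\rangle
+i\int_0^\delta\langle u_s,AJ_{-s}f\rangle\,\de s\ .
\end{equation*}
Since $\im\langle u,f\rangle=-\mu\|u\|^2$, we deduce from \eqref{interp} that
\begin{equation}\label{dual}
|\mu|\,\|u\|^2\ \leq\ |\langle u,f\rangle|\ \leq\ d\,N\|f\|_\E\ ,
\qquad d:=\delta^{-1/2}+2M\ .
\end{equation}
It is thus enough to bound $N$ by a multiple of $\|f\|_\E$.

(c) We use in turn $s\frac{\de}{\de s}u_s=(J_s-1)u_s$ and
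$(2J_{-s}-1)u_s=J_{-s}u$, which both follow from \eqref{alg}, and obtain
\begin{align*}
\tfrac{\de}{\de s}\big(s\langle u_s,Bu_s\rangle\big)
&=\re\langle u_s,B(2J_s-1)u_s\rangle\\
&=\re\langle u,J_sBJ_su\rangle+2\re\langle u_s,[B,J_s]u_s\rangle\ .
\end{align*}
Since $sJ_sBJ_s=[H,J_s]$ and $Hu=f+zu$, the first term on the last line equals
\begin{equation*}
\tfrac1s\re\langle(J_s-J_{-s})u,Hu\rangle
=2\im\langle Q_su,Hu\rangle
=2\im\langle u_s,AJ_sf\rangle+2\mu\langle u,Q_su\rangle\ .
\end{equation*}
We integrate over $(0,\e)$, with $0<\e\leq\delta$. There is no boundary term at
$0$, because $u_s$ stays bounded in $\G^1$. By the spectral theorem for $A$ in
$\H$, the result is the identity
\begin{equation}\label{key}
\begin{split}
\e\langle u_\e,Bu_\e\rangle\ =\ &2\im\int_0^\e\langle u_s,AJ_sf\rangle\,\de s
+2\mu\langle u,\arctan(\e A)u\rangle\\
&+2\re\int_0^\e\langle u_s,[B,J_s]u_s\rangle\,\de s\ .
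\end{split}
\end{equation}
As $\|u_s\|_\S\leq N/\sqrt s$, both integrals converge absolutely by
\eqref{interp} and \eqref{delta}. Using also \eqref{dual} and
$|\arctan|\leq\pi/2$, we get
\begin{equation}\label{estB}
\e\langle u_\e,Bu_\e\rangle\ \leq\ (4M+\pi d)\,N\|f\|_\E
+2N^2\int_0^\delta\|[B,J_s]\|_{\S\to\S^*}\,\frac{\de s}{s}\ .
\end{equation}

(d) By \eqref{comm} one has $(H-z)u_\e=J_\e(f+\e Bu_\e)$. Since
$c_1\lambda\geq0$ and $\e\leq\delta\leq1$, it follows that
\begin{equation}\label{estH}
\begin{split}
-c_1\e\langle u_\e,Hu_\e\rangle\ &\leq\ -c_1\e\re\langle u_\e,(H-z)u_\e\rangle\\
&\leq\ c_1MN\|f\|_\E+c_1M\delta\,\|B\|_{\S\to\S^*}N^2\ .
\end{split}
\end{equation}
The left-hand sides of \eqref{estB} and \eqref{estH} add up to
$\e\|u_\e\|_\S^2$. Taking the supremum over $\e\in(0,\delta]$ and recalling
\eqref{delta}, we find
\begin{equation*}
N^2\ \leq\ (4M+c_1M+\pi d)\,N\|f\|_\E+\tfrac12N^2\ .
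\end{equation*}
Since $N$ is finite, $N\leq2(4M+c_1M+\pi d)\|f\|_\E$. By \eqref{dual}, the
estimate \eqref{LAP} holds with $c=2d(4M+c_1M+\pi d)$, which depends neither on
$z$ nor on $f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dini}]
The differentiability of $t\mapsto W_{-t}BW_t$ was used only to ensure that the
integral in \eqref{delta} converges. By \eqref{defJ} and Fubini's theorem, with
all norms taken in $\BB(\S,\S^*)$,
\begin{equation*}
\int_0^{s_0}\|[B,J_s]\|\,\frac{\de s}{s}
\leq\int_0^\infty\|[B,W_t]\|\int_0^{s_0}e^{-t/s}\,\frac{\de s}{s^2}\,\de t
=\int_0^\infty\|[B,W_t]\|\,e^{-2\omega t}\,\frac{\de t}{t}\ .
\end{equation*}
The last integral converges at $0$ by \eqref{eqdini}, since
$[B,W_t]=W_t(W_{-t}BW_t-B)$. It converges at infinity because
$\|[B,W_t]\|\leq M\|B\|e^{\omega t}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABG} W.O. Amrein, A. Boutet de Monvel, V. Georgescu,
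\emph{$C_0$-groups, commutator methods and spectral theory of $N$-body
Hamiltonians}, Progr. Math. 135, Birkh\"auser, 1996.

\bibitem{BG} N. Boussaid, S. Gol\'enia, \emph{Limiting absorption principle for
some long range perturbations of Dirac systems at threshold energies},
Comm. Math. Phys. 299 (2010); arXiv:0906.1495.

\bibitem{BKM} A. Boutet de Monvel, G. Kazantseva, M. M\u antoiu, \emph{Some
anisotropic Schr\"odinger operators without singular spectrum},
Helv. Phys. Acta 69 (1996).

\bibitem{BM} A. Boutet de Monvel, M. M\u antoiu, \emph{The method of the weakly
conjugate operator}, in Lecture Notes in Phys. 488, Springer, 1997.

\bibitem{CGH} L. Cattaneo, G.M. Graf, W. Hunziker, \emph{A general resonance
theory based on Mourre's inequality}, Ann. Henri Poincar\'e 7 (2006);
arXiv:math-ph/0507063.

\bibitem{FS} S. Fournais, E. Skibsted, \emph{Zero energy asymptotics of the
resolvent for a class of slowly decaying potentials}, Math. Z. 248 (2004).

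\bibitem{G} C. G\'erard, \emph{A proof of the abstract limiting absorption
principle by energy estimates}, J. Funct. Anal. 254 (2008).

\bibitem{GJ} S. Gol\'enia, T. Jecko, \emph{A new look at Mourre's commutator
theory}, Complex Anal. Oper. Theory 1 (2007); arXiv:math/0607275.

\bibitem{IS} K. Ito, E. Skibsted, \emph{Stationary scattering theory on
manifolds, I}, arXiv:1602.07488.

\bibitem{K} T. Kato, \emph{Smooth operators and commutators},
Studia Math. 31 (1968).

\bibitem{Kr} J. Kruse, \emph{Resolvent boundary values and higher-order
regularity estimates for unitary and self-adjoint operators}, arXiv:2611.35401.

\bibitem{Ma} A. Martin, \emph{On the limiting absorption principle at zero
energy for a new class of possibly non self-adjoint Schr\"odinger operators},
arXiv:1808.07738.

\bibitem{Mo} E. Mourre, \emph{Absence of singular continuous spectrum for
certain self-adjoint operators}, Comm. Math. Phys. 78 (1981).

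\bibitem{P} C.R. Putnam, \emph{Commutation properties of Hilbert space
operators and related topics}, Springer, 1967.

\bibitem{R} S. Richard, \emph{Some improvements in the method of the weakly
conjugate operator}, Lett. Math. Phys. 76 (2006); arXiv:math/0510504.

\bibitem{So} A. Soffer, \emph{Monotonic local decay estimates},
arXiv:1110.6549.

\end{thebibliography}

\end{document}
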